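\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\kinf}{k_\infty}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Endproof}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{A short proof of the Andr\'e--Oort conjecture\\
for products of Drinfeld modular curves}
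\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
We give a short proof of Breuer's theorem that, in odd characteristic, a
subvariety of a power of the Drinfeld $j$-line with a Zariski-dense set of
CM points is modular. The main step is to expand a Hecke-stable variety in
power series at a fixed point of the Hecke correspondence, where each series
turns out to have at most one term. The proof is effective in every
dimension.

\section{Introduction}

This paper gives a new proof of the Andr\'e--Oort conjecture for products of
Drinfeld modular curves, a theorem of Breuer \cite{Breuer05}.

For a power of the classical $j$-line, the conjecture asserts that an
irreducible subvariety with a Zariski-dense set of CM points arises by
fixing some coordinates at CM values and linking others by isogenies.
Andr\'e \cite{Andre} proved this for two factors. Edixhoven
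\cite{Ed98,Ed05} proved it for any number of factors under the Generalized
Riemann Hypothesis, and Pila \cite{Pila} did so unconditionally.

To state the function field version, fix an {\em odd} prime power $q$. Put
$A=\Fq[T]$, $k=\Fq(T)$ and $\kinf=\Fq((1/T))$, with $|T|=q$, and let $\bC$
be the completed algebraic closure of $\kinf$. A point of $\AA^n(\bC)$ is a
{\em CM point} if its coordinates are $j$-invariants of rank 2 Drinfeld
$A$-modules with complex multiplication. Modular varieties are defined in
\S\ref{ModSection}. The two main results of \cite{Breuer05} are as follows.

\begin{theorem}\label{Varieties}
The CM points of an irreducible variety $X\subset\AA^n_{\bC}$ are
Zariski-dense in $X$ if and only if $X$ is modular.
\end{theorem}

\begin{theorem}\label{Curves}
For positive integers $n,m,d$ there is an effectively computable
$B=B(n,m,d)$ with the following property. An irreducible curve
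$X\subset\AA^n_{\bC}$ of degree $d$, defined over an extension $F/k$ of
degree $m$, is modular if and only if it contains a CM point of Weil height
at least $B$.
\end{theorem}

In \cite{Breuer05} the constant $B$ also depends on the genus of $F$. We
deduce both theorems from a single estimate, which we have not found in the
literature. In it, a {\em level} of a modular variety is the product of the
discriminants and isogeny degrees which define the variety, and $\deg X$ is
the sum of the degrees of all irreducible components of $X$.

\begin{theorem}\label{Levels}
Let $X\subset\AA^n_{\bC}$ be the zero set of polynomials with coefficients
in $k$, and let $Z$ be maximal among the modular varieties contained in $X$.
If $N$ is a level of $Z$, then
\[
|N|\leq (c^2q\deg X)^c,\qquad\text{where } c=8n(5n+2)^n.
\]
In particular, there are only finitely many such $Z$.
\end{theorem}

We know of two earlier approaches to Theorem \ref{Varieties}. Breuer's
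proof, extended to general base rings in \cite{Breuer07}, adapts
Edixhoven's. It determines the stabilizer in $\PGL(\kinf)^2$ of an analytic
component above a Hecke-stable plane curve, using the simplicity of
$\PSL(\kinf)$ and the classification of its automorphisms. It reaches higher
dimensions through two inductions and a count in Bruhat--Tits trees.
Binyamini, Novikov and Saettone \cite{BNS1,BNS2} follow Pila instead. They
combine a rigid analytic point-counting theorem with an Ax--Lindemann
theorem, which for general $n$ they derive from an Ax--Schanuel theorem whose
proof uses the Tate conjecture for Drinfeld modules.

Our proof keeps the two-part plan of Edixhoven and Breuer, but needs none of
these tools. Its inputs are the basic properties of $j$ and of the modular
polynomials, the main theorem of complex multiplication, B\'ezout's
inequality and Weil's bound for character sums.

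In the geometric part (\S\ref{Hecke}) we show that Hecke-stable varieties
are modular, in all dimensions at once. This is the main simplification. We
write the variety locally as the graph of an analytic map, centred at a
point fixed by isogenies. The resulting power series are eigenvectors for
certain scalings of the variables, and a comparison of valuations shows that
they are linear monomials. Studying a Hecke-stable variety through the
stabilizer of one point is an idea of Chai \cite{Chai}, and stabilizers of
quadratic points also occur at the end of Breuer's argument. The preparatory
Lemma \ref{Lifting} is a version of the surjectivity statements in
\cite{Ed98,Breuer05}, with a different proof.

In the arithmetic part (\S\ref{Heights}) we intersect $X$ repeatedly with
its Hecke images, as in \cite{Ed05,Breuer05}. We do this around a maximal
modular subvariety rather than around a CM point, which removes the
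remaining induction. This device comes from the work of Klingler, Ullmo and
Yafaev \cite{KY,UY}; Hubschmid \cite{Hub} adapted their method to Drinfeld
modular varieties.

The remainder of this section collects the standard facts that we use. No
result of \cite{Breuer05} is assumed.

\subsection{Drinfeld modules and modular polynomials}\label{Basics}

Let $\Omega=\bC\smallsetminus\kinf$, a connected rigid analytic space on
which $\PGL(\kinf)$ acts. For $z\in\Omega$ let $j(z)$ be the invariant of
the Drinfeld module with lattice $A+Az$. The map $j:\Omega\to\bC$ is
analytic and surjective, its fibres are the $\GL(A)$-orbits, and it is a
local isomorphism wherever $j\neq0$ (see \cite{GekDMC}). It vanishes on
$\FF_{q^2}\smallsetminus\Fq$. We apply $j$ to tuples coordinatewise.

A matrix over $A$ is {\em primitive} if its entries are coprime. For
$0\neq N\in A$, the modular polynomial $\Phi_N$ is given by
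\begin{equation}\label{Phi}
\Phi_N\big(j(z),Y\big)=\prod_g\big(Y-j(gz)\big),
\end{equation}
where $g$ runs through the primitive matrices with determinant in $\Fq^*N$,
modulo left multiplication by $\GL(A)$. It has coefficients in $A$, which
can be computed from the expansion of $j$ at the cusp. It is irreducible
over $\bC$, has degree at least $|N|$ in $Y$, and is symmetric if
$\deg N>0$ (see \cite{Bae}).

A {\em prime} $\fp$ is a monic irreducible element of $A$. For $N=\fp$ the
$|\fp|+1$ distinct roots in (\ref{Phi}) are indexed by $\PP^1(A/\fp)$, and
the substitutions $z\mapsto\gamma z$ with $\gamma\in\SL(A)$ permute them
doubly transitively. So the Galois group of $\Phi_\fp(j,Y)$ over $\bC(j)$ is
doubly transitive.

The value $j(z)$ is CM exactly when $z$ is quadratic over $k$. Its
endomorphism ring is then $\OO=A[\sqrt D]$, where the {\em discriminant}
$D\in A$ is not a square in $\kinf$. We say that $\fp$ {\em splits} for
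$j(z)$ if $D$ is a non-zero square modulo $\fp$. This depends only on the
localization of $\OO$ at $\fp$, so it is unaffected if we replace $z$ by
$gz$, for a matrix $g$ over $A$ with $\fp\nmid\det g$. We need the main
theorem of complex multiplication in the following form (see \cite{Hayes}
and \cite[\S4]{Gek83}).

\begin{theorem}[Complex multiplication]\label{CM}
The CM values with endomorphism ring $\OO$ lie in $k^{sep}$ and form one
conjugacy class over $k$, with $\#\Pic(\OO)$ elements. If $\fp$ splits for a
CM value $x$, and $\sigma\in\Aut(\bC/k)$ induces a Frobenius element at
$\fp$ on $k^{sep}$, then $\Phi_\fp(x,\sigma x)=0$.
\end{theorem}

\subsection{Modular varieties and their levels}\label{ModSection}

A {\em variety} is a Zariski-closed subset of $\AA^n_{\bC}$, possibly
reducible.

\begin{definition}{\em
A variety $Z\subset\AA^n$ is {\em modular} if, after a permutation of the
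coordinates and for some $d\geq0$, it is the Zariski closure of the set of
points
\begin{equation}\label{Param}
\big(j(z_1),\ldots,j(z_d),\,j(f_1(z)),\ldots,j(f_{n-d}(z))\big),
\qquad z\in\Omega^d,
\end{equation}
where each $f_l$ is either a constant in $\Omega$, quadratic over $k$, or a
map $z\mapsto g_lz_i$ with $g_l\in\PGL(k)$ and $i=i(l)$. In the first case
let $N_l$ be the discriminant of $j(f_l)$. In the second let $N_l$ be the
determinant of a primitive matrix representing $g_l$. We call
$N=N_1\cdots N_{n-d}$ a {\em level} of $Z$.
}\end{definition}

Grouping the coordinates according to the variable on which they depend, we
see that $Z$ is the product of a CM point and of $d$ factors, each an affine
line or a curve parametrized by $z\mapsto(j(h_1z),\ldots,j(h_sz))$ with
$h_i\in\PGL(k)$. So this is the definition used in \cite{Breuer05}, and $Z$
is irreducible of dimension $d$. Each $N_l$ allows only finitely many
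functions $j\circ f_l$, so only finitely many modular varieties in $\AA^n$
have a level of bounded degree.

If $S\subset\Omega$ and $j(S)$ is infinite, then the points (\ref{Param})
with $z\in S^d$ are Zariski-dense in $Z$, because their projections are
dense in $\AA^d$. In particular, the CM points of $Z$ are dense.

\section{Hecke operators}\label{Hecke}

In this section we fix a prime $\fp$, and a valuation $v$ on an algebraic
closure of $k$ which extends the $\fp$-adic one, with $v(\fp)=1$.

\subsection{Hecke operators and degrees}

For a variety $W\subset\AA^n$ put
\[
T_\fp(W)=\{y\in\AA^n \;|\; \text{there is an $x\in W$ with
$\Phi_\fp(x_i,y_i)=0$ for all $i$}\}.
\]
This is a variety, since $\Phi_\fp$ is monic in each variable. B\'ezout's
inequality says that $\deg(W\cap W')\leq\deg W\deg W'$, and passing to the
closure of a linear projection does not increase the degree (see
\cite{Heintz}). Now $T_\fp(W)$ is a projection of the intersection of
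$W\times\AA^n$ with $n$ hypersurfaces of degree at most $2|\fp|+2$. Hence
\begin{equation}\label{Bezout}
\deg\big(W\cap T_\fp(W)\big)\leq(2|\fp|+2)^n(\deg W)^2.
\end{equation}

\subsection{Fixed points}\label{Fixed}

Let $\Delta_r\subset\PGL(k)$ be the image of the set of matrices over $A$
with determinant in $\Fq^*\fp^r$. Then $\Delta_r^{-1}=\Delta_r$ and
$\Delta_r\Delta_s\subset\Delta_{r+s}$. By the theory of elementary divisors,
every element of $\Delta_r$ with $r\geq1$ is a product of $r$ elements of
$\Delta_1$.

If $\delta\in\Delta_r$ fixes a point of $\Omega$, then its derivative $\mu$
at that point is the ratio of the eigenvalues of such a matrix. The
eigenvalues are integral over $A$ and their product has valuation $r$, so
\begin{equation}\label{Multiplier}
v(\mu)\leq r.
\end{equation}

Here is a supply of points at which equality is attained. Choose a
non-square $\varepsilon\in\Fq$, and let $S_\fp$ consist of one square root
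\[
a=\sqrt{1+\varepsilon\fp^r}
\]
for each $r\geq1$. As $a^2$ has leading coefficient $\varepsilon$, we have
$a\in\Omega$. The CM value $j(a)$ has discriminant $1+\varepsilon\fp^r$. So
$j(S_\fp)$ is infinite, and $\fp$ splits for each of its elements.

The transformation $\theta_a(z)=(z+a^2)/(z+1)$ lies in $\Delta_r$. In the
coordinate $w=(z-a)/(z+a)$ it becomes
\[
w\longmapsto\lambda w,\qquad \lambda=\frac{1-a}{1+a}.
\]
The integral elements $1\pm a$ have sum $2$ and product
$-\varepsilon\fp^r$, so $v(\lambda)=\pm r$. Since $a$ and $-a$ are conjugate
over $\kinf$, we have $|\lambda|=1$, and $|w|=1$ on $\kinf$. Thus for
$0<\rho<1$ the disc $\{|w|\leq\rho\}=\{|z-a|\leq\rho|a|\}$ lies in $\Omega$,
and $\theta_a$ maps it onto itself.

\subsection{Lifting isogenies}

\begin{lemma}\label{Lifting}
Let $W\subset\AA^n$ be a variety of dimension $d$, with $W\subset T_\fp(W)$
and $|\fp|\geq\deg W$. Let $L\supset\bC$ be an algebraically closed field,
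and let $x\in W(L)$ be a point such that $x_1,\ldots,x_d$ are algebraically
independent over $\bC$.
\begin{enumerate}
\item At most $\deg W$ points of $W(L)$ begin with $x_1,\ldots,x_d$.
\item Any $y_1,\ldots,y_d\in L$ with $\Phi_\fp(x_i,y_i)=0$ for $i\leq d$ can
be completed to a point $y\in W(L)$ with $\Phi_\fp(x_i,y_i)=0$ for all
$i\leq n$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
The generic fibre of the projection $W\to\AA^d$ is finite, and it is the
intersection of $W$ with a linear space. This gives (1).

Let $\Sigma$ be the set of tuples $(y_1,\ldots,y_d)$ in (2). At least one of
them can be completed, because the inclusion $W\subset T_\fp(W)$ remains
true over $L$. So it suffices to show that $\Aut(L/\bC(x))$ is transitive on
$\Sigma$.

The splitting fields of the $\Phi_\fp(x_i,Y)$ over $\bC(x_i)$, for
$i\leq d$, are algebraically independent over the algebraically closed field
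$\bC$, hence linearly disjoint. So $\Aut(L/\bC(x_1,\ldots,x_d))$ acts on
$\Sigma$ through the full product $G^d$, where $G$ is doubly transitive of
degree $|\fp|+1$. By (1), the image $H\subset G^d$ of the stabilizer of $x$
has index at most $|\fp|$.

By double transitivity, the complex permutation representation of $G$ is the
sum of the constants and an irreducible representation of dimension $|\fp|$.
Hence the space of complex functions on $\Sigma$ is the sum of the constants
and of irreducible representations of $G^d$ of dimension at least $|\fp|$.
The $G^d$-translates of the characteristic function of an $H$-orbit span a
subrepresentation of dimension at most $|\fp|$. It contains the constants,
as one sees by summing the translates, so it has no room for another
constituent. The characteristic function is therefore constant, and $H$ is
transitive. \Endproof

\subsection{Hecke-stable varieties}

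\begin{theorem}\label{Stable}
Let $W\subset\AA^n$ be a variety of dimension $d$, with $W\subset T_\fp(W)$
and $|\fp|\geq\deg W$. Let $V$ be an irreducible component of $W$ of
dimension $d$ which contains a CM point. Then $V$ is modular.
\end{theorem}

\paragraph{Proof.} We may assume that $0<d<n$.

\subparagraph{Step 1. A local parametrization.}
As $\bC$ is perfect, we can number the coordinates so that $x_1,\ldots,x_d$
is a separating transcendence basis of $\bC(V)$ (see \cite[II, \S13]{ZS}).
On a dense open subset of $V$, the projection to $\AA^d$ is \'etale and no
non-constant coordinate vanishes. The image of this subset is open, so it
contains $j(a)$ for some $a=(a_1,\ldots,a_d)\in S_\fp^d$. Put
$w_i=(z_i-a_i)/(z_i+a_i)$, and let $U\subset\Omega^d$ be the polydisc
$|w_1|,\ldots,|w_d|\leq\rho$, with $\rho\in|\bC^*|$ small.

By the implicit function theorem the projection has an analytic section near
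$j(a)$. Its last $n-d$ coordinates lift locally through $j$, since each is
constant or non-vanishing. So, for small $\rho$, there is an analytic map
$f:U\to\Omega^{n-d}$ with
\[
\big(j(z),j(f(z))\big)\in V\qquad\text{for all } z\in U.
\]
These points are Zariski-dense in $V$, because $j(U)$ is Zariski-dense in
$\AA^d$. We will show that $f$ has the form required in (\ref{Param}).

\subparagraph{Step 2. Functional equations.}
Let $\gamma_1,\gamma_2,\ldots$ be any sequence with
$\gamma_s\in(\Delta_{r_s})^d$, $r_s\geq1$, and $\gamma_s(U)=U$, where tuples
act coordinatewise. We claim that there are $s$, $t$ and $\delta$ such that
\begin{equation}\label{FE}
t>3s,\qquad \delta\in(\Delta_{r_s+r_t})^{n-d},\qquad
f\circ\gamma_s^{-1}\gamma_t=\delta\circ f.
\end{equation}

Let $L$ be an algebraic closure of the field of fractions of the ring of
analytic functions on $U$. Then $(j(z),j(f(z)))$ is a point of $W(L)$. Write
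$\gamma_s$ as a product of $r_s$ elements of $(\Delta_1)^d$, and apply Lemma
\ref{Lifting}(2) once for each factor. This is allowed, because at every
stage the first $d$ coordinates are non-constant functions of separate
variables. By (\ref{Phi}), each application replaces a later coordinate
$j\circ\varphi$ by $j\circ g\varphi$ for some $g\in\Delta_1$. We obtain
$\delta_s\in(\Delta_{r_s})^{n-d}$ with
$(j(\gamma_sz),j(\delta_sf(z)))\in W$ for all $z\in U$. As $\gamma_s(U)=U$,
the map $h_s=\delta_s\circ f\circ\gamma_s^{-1}$ is analytic on $U$, and
\[
\big(j(z),j(h_s(z))\big)\in W(L).
\]

By Lemma \ref{Lifting}(1) there are only finitely many different maps
$j\circ h_s$. So $j\circ h_s=j\circ h_t$ for some $s$ and $t>3s$. The
complete metric space $U$ is then the union of the countably many closed
sets $\{h_s=\eta\circ h_t\}$, with $\eta\in(\Delta_0)^{n-d}$. By Baire's
theorem one of them has an interior point, and by the identity theorem it is
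all of $U$. This proves (\ref{FE}), with $\delta=\delta_s^{-1}\eta\delta_t$.

\subparagraph{Step 3. Each component of $f$ is constant or fractional
linear.}
Let $\varphi$ be a component of $f$, and put $b=\varphi(a)$. If $b$ is
quadratic over $k$, with conjugate $b'$, put $u(z)=(z-b)/(z-b')$. Otherwise
put $u(z)=z-b$. An element of $\PGL(k)$ which fixes $b$ also fixes $b'$ in
the first case, and is trivial in the second. In both cases it multiplies
$u$ by a constant, its derivative at $b$. Expand $u\circ\varphi$ near $a$ as
a power series $P(w_1,\ldots,w_d)$. It has no constant term.

Choose signs $e_1,\ldots,e_d\in\{\pm1\}$. Taking suitable positive or
negative powers of the $\theta_{a_i}$, we find $r\geq1$ and
$\gamma\in(\Delta_r)^d$ which maps $U$ onto itself and acts by
$w_i\mapsto\lambda_iw_i$ with $v(\lambda_i)=e_ir$. Apply (\ref{FE}) to the
sequence $\gamma_s=\gamma^s$. Since $\gamma$ fixes $a$, the component of
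$\delta$ which acts on $\varphi$ fixes $b$. So, using (\ref{Multiplier}),
\[
P(\lambda_1^{t-s}w_1,\ldots,\lambda_d^{t-s}w_d)=\mu P(w_1,\ldots,w_d),
\qquad v(\mu)\leq(t+s)r<2(t-s)r.
\]
If the monomial $w_1^{m_1}\cdots w_d^{m_d}$ occurs in $P$, then
$\mu=\prod_i\lambda_i^{(t-s)m_i}$, and therefore
\[
e_1m_1+\cdots+e_dm_d=\frac{v(\mu)}{(t-s)r}<2.
\]
Taking all $e_i=1$ shows that $P$ is a linear form. If it involved two
variables $w_i$ and $w_{i'}$, then the same equation would give
$e_i=e_{i'}$ for every choice of signs, which is absurd. So $P$ is a
multiple of a single $w_i$. Thus $\varphi$ is constant, or
$\varphi(z)=gz_i$ with $g\in\PGL(\bC)$.

\subparagraph{Step 4. Rationality.}
If $\varphi$ is constant, then so is the corresponding coordinate on $V$.
Its value is CM, because $V$ contains a CM point.

Suppose that $\varphi(z)=gz_i$. Let $\xi\in\PP^1(k)$, and let $\nu$ be a
non-zero nilpotent matrix over $A$ whose kernel is the line $\xi$. The
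transformations $1+\fp^{-s}\nu\in\Delta_{2s}$ and their inverses tend to the
identity uniformly on bounded sets. So, acting on all $d$ coordinates, they
map $U$ onto itself for large $s$. Apply (\ref{FE}) to a tail of this
sequence. We find that $g(1+\beta\nu)g^{-1}\in\PGL(k)$ for some
$\beta\neq0$. This transformation has $g\xi$ as its only fixed point. So
$g\xi$ is a double root of a non-zero binary quadratic form over $k$, and it
lies in $\PP^1(k)$ since $q$ is odd. Taking $\xi=0,1,\infty$ gives
$g\in\PGL(k)$.

Hence $V$ is contained in a modular variety of dimension $d$, and must equal
it. \Endproof

\section{Levels and heights}\label{Heights}

\subsection{Split primes and class numbers}

Let $\chi$ be the quadratic character of a finite field $\FF_Q$ of odd
order, with $\chi(0)=0$. Weil's bound \cite[Theorem 5.41]{LN} says that
$\sum_{\alpha\in\FF_Q}\chi(D(\alpha))$ has absolute value at most
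$(\deg D)\sqrt Q$, unless $D\in\FF_Q[T]$ is a constant times a square. We
use two standard consequences.

\begin{lemma}\label{Primes}
Let $0\neq N\in A$ be divisible by $D_1\cdots D_m$, where $m\leq n$, and let
$R\geq\max(\deg N+1,\,2^{n+2}q)$. Then there are more than $R$ primes
$\fp\nmid N$, with $R\leq|\fp|\leq R^4$, modulo which every $D_i$ is a
square.
\end{lemma}

\paragraph{Proof.}
Choose $Q=q^t$ with $t$ even and $2^{n+2}R\leq\sqrt Q<2^{n+2}qR$. Then
$R\leq Q\leq R^4$. Multiply out the product in
\[
\sum_{\alpha\in\FF_Q}\;\prod_{i=1}^m\big(1+\chi(D_i(\alpha))\big).
\]
The empty subproduct of the $D_i$ contributes $Q$. A subproduct which is a
constant times a square contributes a non-negative amount, as the elements
of $\Fq$ are squares in $\FF_Q$. Any other contributes at least
$-(\deg N)\sqrt Q$. Each $\alpha$ contributes at most $2^m$ to the sum, so
for at least $2^{-n}Q-(\deg N)\sqrt Q$ values of $\alpha$ all the
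$D_i(\alpha)$ are squares.

Discard the roots of $N$, and the at most $2\sqrt Q$ elements of degree less
than $t$ over $\Fq$. At least $2^{-n}Q-2R\sqrt Q\geq2R\sqrt Q>Rt$ values
remain. Their minimal polynomials are the required primes. \Endproof

\begin{corollary}\label{Class}
Let $D\in A$ be a non-square in $\kinf$, let $\OO=A[\sqrt D]$, and let
$R\geq\max(\deg D+1,\,2^{n+2}q,\,\#\Pic(\OO))$. Then $|D|\leq R^8$.
\end{corollary}

\paragraph{Proof.}
By Lemma \ref{Primes} with $N=D_1=D$, there are split primes
$\fp_1\neq\fp_2$ with $|\fp_i|\leq R^4$ which have prime factors
$\fP_1,\fP_2\subset\OO$ in the same ideal class. Let $\alpha+\beta\sqrt D$
generate $\fP_1\overline{\fP}_2$. Then
$\alpha^2-\beta^2D\in\Fq^*\fp_1\fp_2$, so $\beta\neq0$. The leading terms of
$\alpha^2$ and $\beta^2D$ cannot cancel, because $D$ is not a square in
$\kinf$. Hence $|D|\leq|\fp_1\fp_2|\leq R^8$. \Endproof

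\subsection{Maximal modular subvarieties}

By a {\em $k$-variety} we mean a variety stable under $\Aut(\bC/k)$, that
is, the zero set of polynomials over $k$. If $W$ is a $k$-variety, then so
is $T_\fp(W)$. If $V$ is an irreducible variety with finitely many
conjugates, we write $V^*$ for their union.

\paragraph{Proof of Theorem \ref{Levels}.}
Write $Z$ as in (\ref{Param}), with level $N=N_1\cdots N_{n-d}$. Call a
prime {\em good} if it does not divide $N$ and splits for every constant
coordinate of $Z$.

\subparagraph{Step 1.}
We show that $Z\subset T_\fp(W)$ whenever $\fp$ is good and $W$ is a
$k$-variety containing $Z$. The points $x$ given by (\ref{Param}) with
$z\in S_\fp^d$ are Zariski-dense in $Z$, and $\fp$ splits for all of their
coordinates. Let $\sigma\in\Aut(\bC/k)$ extend a Frobenius element at $\fp$.
Then $\sigma x\in W$, and $\Phi_\fp(x_i,\sigma x_i)=0$ for all $i$ by
Theorem \ref{CM}. So $x\in T_\fp(W)$.

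\subparagraph{Step 2.}
Put
\[
R_0=\max(\deg X,\;\deg N+1,\;2^{n+2}q),\qquad R_{i+1}=R_i^{5n+2}.
\]
We show that $\deg Z^*\leq R_n$. Let $V_0$ be an irreducible component of
$X$ containing $Z$. Suppose that we have an irreducible variety $V_i$ with
$Z\subset V_i\subset X$ and $\deg V_i^*\leq R_i$. By Lemma \ref{Primes}
there is a good prime $\fp$ with $R_i\leq|\fp|\leq R_i^4$. The $k$-variety
$V_i^*\cap T_\fp(V_i^*)$ contains $Z$ by Step 1. By (\ref{Bezout}) it has
degree at most $R_{i+1}$, since $2|\fp|+2\leq R_i^5$.

If $V_i^*\not\subset T_\fp(V_i^*)$, then this intersection contains no
component of $V_i^*$, as all the components are conjugate. We let $V_{i+1}$
be one of its components containing $Z$, and continue. Since
$\dim V_{i+1}<\dim V_i$, we reach $V_i^*\subset T_\fp(V_i^*)$ for some
$i\leq n$. Then $V_i$, which contains the CM points of $Z$, is modular by
Theorem \ref{Stable}. As $Z$ is maximal, $Z=V_i$.

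\subparagraph{Step 3.}
If $f_l(z)=g_lz_i$, then a projection of $Z$ is dense in the plane curve
$\Phi_{N_l}=0$, so $|N_l|\leq\deg Z\leq R_n$. If $f_l$ is constant, then
$j(f_l)$ has no more conjugates than $Z$ has, hence at most $R_n$. In this
case Theorem \ref{CM} and Corollary \ref{Class} give $|N_l|\leq R_n^8$.
Altogether,
\[
q^{\deg N}=|N|\leq R_n^{8n}=R_0^c.
\]
If $R_0=\deg N+1$, this gives
$\deg N\leq c\log_q(\deg N+1)\leq c\sqrt{\deg N}$, and so $R_0\leq c^2+1$.
Thus $R_0\leq c^2q\deg X$ in every case, and the theorem follows. \Endproof

\subsection{Varieties with dense CM points}

\paragraph{Proof of Theorem \ref{Varieties}.}
We saw in \S\ref{ModSection} that CM points are dense in a modular variety.
Conversely, suppose that they are dense in $X$. They are algebraic over $k$,
so $X$ is defined over a finite extension of $k$, and $X^*$ is a
$k$-variety. Each CM point of $X$ is itself a modular variety, and so lies
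in one of the finitely many maximal modular subvarieties of $X^*$. As $X$ is
irreducible, one of these, say $Z$, contains $X$. Since
$\dim Z\leq\dim X^*=\dim X$, we have $X=Z$. \Endproof

The statement with level structures follows at once. A product of Drinfeld
modular curves $\Gamma_i\backslash\Omega$, for congruence subgroups
$\Gamma_i\subset\GL(A)$, is finite over $\AA^n$. Its CM points are the
preimages of CM points, and its modular subvarieties are the irreducible
components of preimages of modular varieties.

\subsection{Curves with a CM point of large height}

It remains to translate Theorem \ref{Levels} into Weil heights. We use the
logarithmic height with $h(T)=1$. The height of a point of $\AA^n$ lies
between the maximum and the sum of the heights of its coordinates.

\paragraph{Proof of Theorem \ref{Curves}.}
Suppose that $X$ is not modular. By Theorem \ref{Varieties} none of its
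conjugates is modular. So every CM point $x\in X$ is a maximal modular
subvariety of $X^*$, and $\deg X^*\leq md$. By Theorem \ref{Levels}, the
discriminant $D$ of each coordinate $x_i$ satisfies
\begin{equation}\label{Disc}
|D|\leq(c^2qmd)^c.
\end{equation}
If $D$ is constant, then $x_i=0$. Otherwise $\sqrt D$ acts on the lattice of
$x_i$ by a primitive matrix of determinant $-D$, so $x_i$ is a root of the
non-zero polynomial $\Phi_D(Y,Y)\in A[Y]$. Its height is then at most the
largest degree of a coefficient of this polynomial. Let $B_0$ be the largest
such degree for the finitely many non-constant $D$ satisfying (\ref{Disc}).
Then $B=nB_0+1$ is effectively computable, and $h(x)<B$.

Conversely, on a modular curve some coordinate takes every CM value at a CM
point. So we need only check that CM values have unbounded height. Sharper
results are in \cite{AABP}; the following familiar count suffices. Put
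$|z|_{\mathrm{im}}=\inf_{x\in\kinf}|z-x|$. Brown's formula for $|j|$
(\cite[Theorem 2.8.2]{Brown}, see also \cite[Theorem 2.7]{AABP}), applied to
a translate of $z$ by an element of $A$, shows that
$\log_q|j(z)|\geq|z|_{\mathrm{im}}$ whenever $z$ is quadratic over $k$ and
$|z|_{\mathrm{im}}>1$.

Let $\omega\in\FF_{q^2}\smallsetminus\Fq$, so that $j(\omega)=0$, and let
$\fp$ be any prime. For $0\leq i<\frac12\deg\fp$ there are at least
$q^{2i}(1-1/q)$ coprime pairs $(\alpha,\beta)\in A^2$ with $\alpha$ monic of
degree $i$ and $|\beta|<|\alpha|$. If $\gamma\in\GL(A)$ has such a pair as
its bottom row, then
\[
|\fp\,\gamma(\omega)|_{\mathrm{im}}=|\fp|\,|\alpha\omega+\beta|^{-2}
=|\fp|q^{-2i}>1.
\]
All these pairs give distinct points of $\PP^1(A/\fp)$, so the values
$j(\fp\,\gamma(\omega))$ come from distinct factors in (\ref{Phi}). As
$\Phi_\fp(0,Y)$ is monic over $A$, its $|\fp|+1$ roots $y$, counted with
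multiplicity, satisfy
\[
\sum_y h(y)=\sum_y\log_q\max(1,|y|)\geq\tfrac13|\fp|\deg\fp.
\]
They are all CM values, and one of them has height at least
$\frac14\deg\fp$. \Endproof

\end{document}
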